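\documentclass[]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Unbranched Level Curves of Infinite Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 30J10; Secondary: 30H05, 30D40}
\keywords{Level curves, Blaschke products, disk algebra.}

\begin{abstract}
We consider the lengths of the components of the level sets $\{|f|=t\}$ of a bounded analytic function $f$ on the unit disk. Barth and Clunie asked whether an unbranched component can have infinite length. We construct a Blaschke product that has such a component at every level $t\in(0,1)$. For a bounded function without zeros, we show that this can happen only for a set of levels of measure zero. It does happen for some functions in the disk algebra that have neither zeros nor critical points.
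\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a nonconstant analytic function on the unit disk $\D$. For $t>0$, the \textit{level set} of $f$ at level $t$ is
$$
\LL(f,t)=\{z\in\D: |f(z)|=t\}.
$$
Away from the zeros of $f'$ this set is locally an analytic arc, while at a zero of $f'$ two or more arcs cross. A connected component of $\LL(f,t)$ is called \textit{unbranched} if it contains no zero of $f'$, in which case it is a simple analytic curve. Length always means one-dimensional Hausdorff measure, denoted by $\Lambda$.

Interest in the length of level sets of bounded functions goes back to Carleson's proof of the corona theorem, where level sets are replaced by contours of controlled length; see \cite[Chapter VIII]{Gar}. The main earlier results are these:
\begin{enumerate}
\item[(i)] A bounded analytic function can have a level set of infinite length \cite{PW}, and so can a Blaschke product \cite{BP};
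\item[(ii)] There is an analytic $f:\D\to\D$ such that $\LL(f,t)$ has infinite length for all $t\in(0,1)$, by a theorem of Jones \cite{Jon};
\item[(iii)] The level sets of univalent functions have uniformly bounded length, by the theorem of Hayman and Wu \cite{HW};
\item[(iv)] There is a Blaschke product $B$ such that a level set of $\exp(iB)$ has a component of infinite length, by a theorem of Barth and Clunie \cite{BC}.
\end{enumerate}

Statements (i) and (ii) concern the total length of all the components, and the component in (iv) is highly branched. Barth and Clunie asked whether a bounded analytic function can have an \textit{unbranched} level set component of infinite length. This is Problem 5.70 in the collection of Hayman and Lingham \cite{HL}, and we know of no earlier solution. We show that the answer is yes, and that one function can serve for all levels.

\begin{thm}\label{main}
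There is a Blaschke product $B$ such that, for every $t\in(0,1)$, the level set $\LL(B,t)$ has an unbranched component of infinite length. The zeros of $B$ accumulate at only five points of $\partial\D$.
\end{thm}

Thus the infinite length in (ii) can be carried, at each level, by a single simple curve. The five points are needed only to deal with the critical levels. With one accumulation point, the proof gives a component of infinite length at every level, and it is unbranched for all but countably many levels.

The example in (iv) has no zeros. No such function can have the property in Theorem \ref{main}, as a length--area argument shows.

\begin{thm}\label{aethm}
Let $f$ be a nonconstant bounded analytic function with no zeros in $\D$. Then, for almost every $t>0$, all components of $\LL(f,t)$ have finite length.
\end{thm}

Nevertheless, the question of Barth and Clunie also has a positive answer for zero-free functions. The example can be continuous up to the boundary, with no branching at any level.

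\begin{thm}\label{Athm}
There is a function $f$ in the disk algebra such that $f$ and $f'$ have no zeros in $\D$ and, for every $z$ in a dense $G_\delta$ subset of $\D$, the component of $\LL(f,|f(z)|)$ through $z$ has infinite length.
\end{thm}

In particular, the exceptional set in Theorem \ref{aethm} can be uncountable and dense in the range of $|f|$. Writing $u=\log|f|$, we obtain the following from the last two theorems.

\begin{cor}
If $u$ is a nonconstant bounded harmonic function on $\D$, then for almost every $s$ all components of $\{u=s\}$ have finite length. There is a harmonic function, continuous on $\overline\D$ and without critical points in $\D$, that has a level curve of infinite length.
\end{cor}

Section \ref{background} collects the standard facts that we use. In Section \ref{mainsec} we deduce Theorem \ref{main} from a theorem on the perimeter of a single component of $\{|B|<t\}$. Section \ref{Asec}, which is independent of Section \ref{mainsec}, treats zero-free functions.

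\vskip .2in

{\it Notation for constants.}
We write $O(X)$ for a quantity whose modulus is at most a constant times $X$. In the proof of Lemma \ref{block} these constants are absolute. Elsewhere they may depend on data that have already been fixed.

\section{Background}\label{background}

The disk algebra is the space of functions that are continuous on $\overline\D$ and analytic in $\D$, with the supremum norm $\|\cdot\|_\infty$.

If $f(c)\ne0$ and $f'$ has a zero of order $k\ge0$ at $c$, then $\log f$ has the form $\log f(c)+w^{k+1}$ in a suitable local coordinate $w$. Hence the level set through $c$ consists, near $c$, of $2k+2$ arcs issuing from $c$.

Let $\HH$ be the upper half-plane, with points $z=x+iy$. The Poisson kernel and the Poisson integral of a bounded function $\phi$ on $\R$ are
$$
P_z(\xi)=\frac1\pi\,\frac{y}{|z-\xi|^2},\qquad P\phi(z)=\int_\R P_z(\xi)\phi(\xi)\,d\xi,
$$
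and $\omega(z,E)=\int_E P_z(\xi)\,d\xi$ is the harmonic measure of $E\subset\R$. The total variation of $P_z$ on $\R$ is $2/(\pi y)$, and
\begin{equation}\label{tail}
\omega\big(z,\{\xi:|\xi-x|\ge d\}\big)\le y/d .
\end{equation}

If $\{a_\nu\}$ is a bounded sequence in $\HH$ with $\sum\im a_\nu<\infty$, then
$\prod (z-a_\nu)/(z-\overline{a_\nu})$
is a Blaschke product on $\HH$. It is analytic and unimodular at each point of $\R\cup\{\infty\}$ where the zeros do not accumulate; see \cite[Chapter II]{Gar}. The Cayley map $z\mapsto (z-i)/(z+i)$ turns it into a Blaschke product on $\D$. This map is bi-Lipschitz on bounded subsets of $\HH$.

We will use Lindel\"of's form of the maximum principle, and the unicoherence of the plane, which we state for the homeomorphic space $\D$.

\begin{lem}\label{lindelof}\cite[Theorem 3.6.9]{Ran}
Let $g$ be bounded and analytic in a domain $W\subset\D$. If $\limsup_{z\to\zeta}|g(z)|\le t$ for all but finitely many $\zeta\in\partial W$, then $|g|\le t$ in $W$.
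\end{lem}

\begin{lem}\label{unicoh}\cite[\S57]{Kur}
If $\D$ is the union of two connected, relatively closed sets, then their intersection is connected.
\end{lem}

Finally, we recall the theorems of Rad\'o and of Kellogg and Warschawski. For a Jordan domain $V$ containing $0$, let $\sigma_V:\overline\D\to\overline V$ be the Riemann map with $\sigma_V(0)=0$ and $\sigma_V'(0)>0$.

\begin{thm}\label{conf}\cite[Theorems 2.11, 3.5 and 3.6]{Pom}
If the Jordan curves $\partial V_m$ have parametrizations by $\partial\D$ that converge uniformly to the identity, then $\sigma_{V_m}(z)\to z$ uniformly on $\overline\D$. If $\partial V$ is a $C^\infty$ curve, then $\sigma_V\in C^\infty(\overline\D)$ and $\sigma_V'$ has no zeros in $\overline\D$.
\end{thm}

\section{Proof of Theorem \ref{main}}\label{mainsec}

\begin{thm}\label{perim}
There is a Blaschke product $B_0$ on $\HH$, whose zeros tend to $0$, with the following property. If $g$ is a Blaschke product on $\HH$ (possibly constant) that is analytic at $0$, and $0<t<1$, then $\{|gB_0|<t\}$ has a component $\Omega$ such that $\HH\cap\partial\Omega$ has infinite length in every neighborhood of $0$.
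\end{thm}

The main step is the next lemma. We build a harmonic function in $n$ generations, along which a background value $b_j$ increases in steps of order $1/n$. Each generation also has thin peaks. If $b_j$ is $m$ steps below a level $s$, the peaks of generation $j$ contribute about $1/m$ to the perimeter of one fixed component of the sublevel set. Summing over the generations gives a perimeter of order at least $\log n$, for all $s$ in a given interval.

\begin{lem}\label{block}
Let $I\subset\R$ be a compact interval of length $|I|>0$, and let $\lambda\ge2$ and $A>0$. There are numbers $0<\delta<y_0<|I|$ and a step function $\phi\le0$, vanishing off $I$ and with $\int\phi=-\lambda|I|$, such that the following hold with $K=I\times[\delta,|I|]$.
\begin{enumerate}
\item[(a)] $P\phi\le-\lambda/(5\pi)$ on $I\times[y_0,|I|]$.
\item[(b)] Let $U:\HH\to[-\infty,\infty)$ be continuous, with $|U-P\phi|\le Ay$ on $K$, and let $1-\lambda\le s\le-1/\lambda$. If $\Omega$ is a component of $\{U<s\}$ containing $I\times\{y_0\}$, then $\Lambda(K\cap\partial\Omega)\ge1$.
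\end{enumerate}
\end{lem}

\begin{proof}
Let $n$ be a large integer, depending only on $|I|$, $\lambda$ and $A$. Put
$$
M=12n,\qquad y_j=|I|M^{-2j-2},\qquad b_j=-\lambda+j\lambda/n\qquad(0\le j\le n),
$$
and $\delta=y_n$.

\smallskip
{\it The construction.}
We define intervals of length $y_j$, called $j$-cells, and step functions $\phi_j$. Values at endpoints will be ignored. Divide $I$ into $M$ equal parts, discard the first and the last, and divide each remaining part into $M$ equal intervals. These are the $0$-cells. Let $\phi_0=-\lambda$ on $I$ and $\phi_0=0$ elsewhere.

Suppose that $j<n$ and that the $j$-cells and $\phi_j$ are defined. Divide each $j$-cell $J$ into $M$ equal parts, numbered from left to right. Call part $1$ the \textit{gap} of $J$ and part $M/2$ the \textit{pit} of $J$. Set
$$
\phi_{j+1}=
\begin{cases}
0&\text{on the gap of }J,\\
p_j:=2b_{j+1}-12\lambda&\text{on the pit of }J,\\
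b_{j+1}&\text{on the rest of }J,
\end{cases}
$$
and $\phi_{j+1}=\phi_j$ outside the $j$-cells. To obtain the $(j+1)$-cells, discard the six parts numbered $1$, $2$, $M/2-1$, $M/2$, $M/2+1$, $M$, and divide each of the other parts into $M$ equal intervals. Finally, let $\phi=\phi_n$.

Clearly $-14\lambda\le\phi_j\le0$. No retained part is adjacent to a gap or a pit, or to an end of the interval being divided. Therefore
\begin{equation}\label{flat}
\phi_j=b_j\quad\text{within distance $My_j$ of every $j$-cell.}
\end{equation}
The mean of $\phi_{j+1}$ over a $j$-cell $J$ is $p_j/M+(1-2/M)b_{j+1}=b_j$. So $d_j=\phi_{j+1}-\phi_j$, which vanishes off the $j$-cells, satisfies
\begin{equation}\label{cancel}
\int_J d_j=0,\qquad \int_J|d_j|=O(\lambda y_j/n).
\end{equation}
For $j<n$ the $j$-cells have total length
\begin{equation}\label{live}
(1-2/M)(1-6/M)^j\,|I|\ge|I|/2 .
\end{equation}

By \eqref{cancel}, $\phi$ has mean $-\lambda$ on each of the $M^2$ intervals of length $y_0$ into which $I$ can be divided. In particular $\int\phi=-\lambda|I|$. Let $z\in I\times[y_0,|I|]$. Those of these intervals that meet $[x-y,x+y]$ have total length at least $y$ and lie within $2y$ of $x$, where $P_z\ge1/(5\pi y)$. Since $\phi\le0$, this proves (a).

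\smallskip
{\it An estimate for $U$.}
Let $U$, $s$ and $\Omega$ be as in (b). For $j<n$, let $G_j$ and $E_j$ be the unions of the gaps and of the pits of the $j$-cells. Suppose that $x$ lies in a $j$-cell and $y_{j+1}\le y\le y_j$. By \eqref{flat} and \eqref{tail},
$$
P\phi_j(z)=b_j+O(\lambda/n).
$$
By \eqref{cancel} and the formula for the variation of $P_z$,
$$
\sum_{k>j}|Pd_k(z)|=O\Big(\frac{\lambda}{n}\sum_{k>j}\frac{y_k}{y}\Big)=O(\lambda/n).
$$
Also $Ay\le A|I|/M^2\le\lambda/n$ if $n$ is large. Adding the term $Pd_j(z)$, we get
\begin{equation}\label{Uest}
U(z)=b_j+|b_j|\,\omega(z,G_j)-(b_j-p_j)\,\omega(z,E_j)+O(\lambda/n),
\end{equation}
where $0\le b_j-p_j\le14\lambda$.

Each of $G_j$ and $E_j$ is a union of translates, by multiples of $y_j$, of an interval of length $y_j/M$. If $S$ is one of these two sets, $\dist(x,S)\ge y_j/4$ and $y\le y_j$, then
\begin{equation}\label{far}
\omega(z,S)\le\frac{2}{\pi M}\sum_{k\ge0}(k+1/4)^{-2}=O(1/n).
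\end{equation}

For a $j$-cell $J$, let $x_J$ be its center and $x'_J$ its left endpoint. Let $T_J\subset K$ be the union of the vertical segment $\{x_J\}\times[y_{j+1},y_j]$ and the horizontal segment at height $y_{j+1}$ over parts $3,\dots,M-1$ of $J$. On the vertical segment $\omega(z,G_j)=O(1/n)$ by \eqref{far}. On the horizontal segment $\dist(x,G_j)\ge My_{j+1}$, and the same bound follows from \eqref{tail}.

Next let $z=x'_J+iy$ with $y_j/M\le y\le y_j$. Then $\omega(z,E_j)=O(1/n)$ by \eqref{far}, while the gap of $J$ alone gives
$$
\omega(z,G_j)\ge\frac1\pi\arctan\frac{y_j}{My}\ge\frac{y_j}{48ny}.
$$
Thus \eqref{Uest} yields an absolute constant $C_1\ge1$ such that
\begin{align}
U&\le b_j+C_1\lambda/n\quad\text{on }T_J,\label{tree}\\
U(x'_J+iy)&\ge b_j+\frac{|b_j|\,y_j}{48ny}-C_1\lambda/n\quad\text{for }y_j/M\le y\le y_j.\label{peak}
\end{align}

\smallskip
{\it The length of $\partial\Omega$.}
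Write $s=b_j+m_j\lambda/n$, so that $m_j=m_0-j$ and $m_0\ge n/\lambda>\sqrt n$. Consider an index $j$ with
\begin{equation}\label{range}
C_1<m_j\le\sqrt n .
\end{equation}
Then $b_j<s\le-1/\lambda$, so $j<n$ and $|b_j|>1/\lambda$.

By \eqref{tree}, $U<s$ on $T_J$ for every $k$-cell $J$ with $k\le j$. Each $T_J$ is connected. Its top point lies on $I\times\{y_0\}$ if $k=0$, and otherwise on $T_{J^*}$, where $J^*$ is the $(k-1)$-cell containing $J$. Hence all these sets lie in $\Omega$.

Put $h_j=y_j/(100\lambda^2m_j)$. If $n$ is large, \eqref{range} gives
$$
y_{j+1}<y_j/M\le h_j/2<h_j<y_j .
$$
Let $J$ be a $j$-cell and let $h_j/2\le y\le h_j$. Then $x_J+iy\in\Omega$, whereas by \eqref{peak}
$$
U(x'_J+iy)\ge b_j+(2m_j-C_1)\lambda/n>s .
$$
So the horizontal segment joining these two points meets $\partial\Omega$. Projecting onto the imaginary axis, we see that $\partial\Omega$ has length at least $h_j/2$ in the rectangle $[x'_J,x_J]\times[h_j/2,h_j]\subset K$.

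These rectangles are pairwise disjoint as $j$ and $J$ vary, and by \eqref{live} there are at least $|I|/(2y_j)$ of them for each $j$. Summing over the indices in \eqref{range},
$$
\Lambda(K\cap\partial\Omega)\ge\frac{|I|}{400\lambda^2}\sum_j\frac1{m_j}
\ge\frac{|I|}{400\lambda^2}\log\frac{\sqrt n}{C_1+1}.
$$
This is at least $1$ when $n$ is large.
\end{proof}

We now replace $P\phi$ by the logarithm of the modulus of a finite Blaschke product. This uses the classical device of trading boundary mass for zeros near the boundary.

\begin{lem}\label{zeros}
Let $\phi\le0$ be a step function vanishing off a compact interval $I$, with $\int\phi=-m<0$, and let $d,\eps>0$. There is a finite Blaschke product $b$ on $\HH$ whose zeros have real parts in $I$ and imaginary parts with sum $m/(2\pi)$, such that
$$
\big|\log|b(z)|-P\phi(z)\big|\le\eps y\qquad\text{whenever }\dist(z,I)\ge d.
$$
\end{lem}

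\begin{proof}
Cut $I$ into $\nu$ consecutive intervals, on each of which $\phi$ has integral $-m/\nu$. Choose a point $\xi_l$ in the $l$th interval, and let $b$ have the zeros $a_l=\xi_l+i\eta$, where $\eta=m/(2\pi\nu)$. Let $\dist(z,I)\ge d$ and $\eta\le d/2$. Since $y\le|z-\xi_l|\le2|z-a_l|$,
$$
\log\Big|\frac{z-a_l}{z-\overline{a_l}}\Big|=-\frac12\log\Big(1+\frac{4y\eta}{|z-a_l|^2}\Big)
=-\frac m\nu P_z(\xi_l)+O(y\eta^2),
$$
uniformly in $z$. Also $|P_z'|\le y/d^3$ on $I$, so $-(m/\nu)\sum_l P_z(\xi_l)$ differs from $P\phi(z)$ by at most $m|I|y/(\nu d^3)$. The total error is $O(y/\nu)$, and we take $\nu$ large.
\end{proof}

\noindent{\bf\em Proof of Theorem \ref{perim}:}
For $k\ge1$, apply Lemma \ref{block} with
$$
I_k=[2\cdot4^{-k},3\cdot4^{-k}],\qquad\lambda_k=k+1,\qquad A_k=2\cdot16^k .
$$
Let $\phi_k$ and $K_k$ be the resulting function and rectangle, and let $R_k\subset K_k$ be the rectangle in part (a). Let $S_k$ be the segment from $(2+i)4^{-k}\in R_k$ to $(2+i)4^{-k-1}\in R_{k+1}$. For $z\in S_k$ we have $P_z\ge4^k/(36\pi)$ on $I_k$. Together with (a), this gives
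\begin{equation}\label{low}
P\phi_k\le-\lambda_k/(36\pi)\quad\text{on }R_k\cup S_k .
\end{equation}

The set $X=\bigcup_l(K_l\cup S_l)$ has positive distance from each $I_k$. Apply Lemma \ref{zeros} to $\phi_k$ to get a finite Blaschke product $B_k$ with
$$
\big|\log|B_k|-P\phi_k\big|\le2^{-k}y\quad\text{on }X.
$$
Since $\sum\lambda_k|I_k|<1$, the product $B_0=\prod_{k\ge1}B_k$ is a Blaschke product whose zeros tend to $0$.

Given $g$ and $t$, put $U=\log|gB_0|$ and $s=\log t$. On $X$ we have $U\le\log|B_k|\le P\phi_k+1$. By \eqref{low}, there is $k_0$ such that $U<s$ on the connected set $\bigcup_{k\ge k_0}(R_k\cup S_k)$. Let $\Omega$ be the component of $\{U<s\}$ containing this set.

The intervals $I_l$ with $l\ne k$ are at distance at least $4^{-k}$ from $I_k$. Hence $\sum_{l\ne k}|P\phi_l|\le16^ky$ on $K_k$. Near $0$, the function $\log|g|$ is harmonic and vanishes on $\R$, so its modulus is at most $Cy$ for some $C$. Thus, for large $k$,
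$$
|U-P\phi_k|\le(16^k+1+C)\,y\le A_ky\quad\text{on }K_k,
$$
and also $1-\lambda_k\le s\le-1/\lambda_k$. Lemma \ref{block}(b) gives $\Lambda(K_k\cap\partial\Omega)\ge1$ for all large $k$. The rectangles $K_k$ are disjoint and tend to $0$, so the theorem follows.
\hfill$\square$

\medskip

It remains to place this length on a single component of the level set, and to avoid the critical points. We return to the disk for these two steps.

\begin{lem}\label{finite}
Let $B$ be a Blaschke product on $\D$ whose zeros accumulate at exactly $m$ points, where $1\le m<\infty$. Let $0<t<1$ and let $\Omega$ be a component of $\{|B|<t\}$. Then $\D\cap\partial\Omega$ is the union of at most $m$ connected subsets of $\LL(B,t)$.
\end{lem}

\begin{proof}
The accumulation points divide $\partial\D$ into $m$ open arcs, across which $B$ is analytic with $|B|=1$. For $\zeta$ on one of these arcs, all points of $\D$ near $\zeta$ lie in one component of $\{|B|>t\}$. This component is locally constant in $\zeta$, so it depends only on the arc. By Lemma \ref{lindelof}, every component of $\{|B|>t\}$ has a boundary point on one of the arcs. Hence $\{|B|>t\}$ has at most $m$ components.

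In the rest of the proof, closures and boundaries are relative to $\D$. By the open mapping theorem, the closure of $\{|B|>t\}$ is $\{|B|\ge t\}$, which therefore has at most $m$ components. The closure of each component of $\{|B|<t\}$ meets this set. It follows that $\D\setminus\Omega$ has at most $m$ components $Y_l$. Each $Y_l$ is closed, and it meets $\overline\Omega$ because $\D$ is connected. So $\overline\Omega\cup\bigcup_{k\ne l}Y_k$ is closed and connected. Its intersection with $Y_l$ is $Y_l\cap\partial\Omega$, which is connected by Lemma \ref{unicoh}. These intersections cover $\partial\Omega$.
\end{proof}

For $a\in\D$, let $e_a(z)=(z-a)/(1-\overline az)$.

\begin{lem}\label{generic}
Let $f$ be a nonconstant analytic function on $\D$. For almost every $a\in\D$, each level set $\LL(fe_a,t)$, $t>0$, contains at most one zero of $(fe_a)'$, counted with multiplicity.
\end{lem}

\begin{proof}
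We work on the open set of pairs $(z,a)\in\D^2$ with $f(z)\ne0$ and $z\ne a$. The critical points in question are the zeros of $\Psi(\cdot,a)$, where
$$
\Psi(z,a)=\frac{f'(z)}{f(z)}+\frac1{z-a}+\frac{\overline a}{1-\overline az}.
$$
We have $|\partial_a\Psi|=|z-a|^{-2}>|1-\overline az|^{-2}=|\partial_{\overline a}\Psi|$. So $\Psi$ is a submersion, and $\{\Psi=0\}$ is a smooth real surface. The critical points of its projection to the $a$-plane are the points where $\partial_z\Psi=0$. By Sard's theorem, for almost every $a$ all zeros of $\Psi(\cdot,a)$ are simple.

A simple zero is locally a smooth function $z(a)$. Put $v(a)=\log|(fe_a)(z(a))|$. Since $z=z(a)$ is a critical point and $|e_a(z)|=|e_z(a)|$,
$$
2\,\partial_av=\frac{e_z'(a)}{e_z(a)}=-\frac1{1-|a|^2}\cdot\frac{1-|\zeta|^2}{\zeta},\qquad\zeta=e_a(z).
$$
The map $\zeta\mapsto(1-|\zeta|^2)/\zeta$ is injective on $\D\setminus\{0\}$. So if $v_1$ and $v_2$ come from two distinct simple zeros, then $v_1-v_2$ has nonvanishing gradient, and $\{v_1=v_2\}$ has area zero. Countably many such pairs of local branches account for all pairs of distinct simple zeros, and the lemma follows.
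\end{proof}

\noindent{\bf\em Proof of Theorem \ref{main}:}
Transfer $\prod_{l=0}^4B_0(z-l)$ to $\D$ by the Cayley map. This gives a Blaschke product $f$ whose zeros accumulate on a set $\Sigma$ of five points. Let $B=fe_a$, with $a$ as in Lemma \ref{generic}.

Fix $t\in(0,1)$ and $p\in\Sigma$. Apply Theorem \ref{perim} to the translate of $B_0$ belonging to $p$, with $g$ the product of the remaining factors. We obtain a component $\Omega$ of $\{|B|<t\}$ such that $\D\cap\partial\Omega$ has infinite length in every neighborhood of $p$. By Lemma \ref{finite}, some component $\Gamma_p$ of $\LL(B,t)$ has infinite length in every neighborhood of $p$.

If $\LL(B,t)$ contains no critical point, each $\Gamma_p$ is unbranched. Otherwise it contains exactly one critical point $c$, and exactly four arcs of $\LL(B,t)$ issue from $c$. Let $\Gamma$ be the component containing $c$. Then $\Gamma\setminus\{c\}$ is a one-dimensional manifold, and each of its components has $c$ in its closure because $\Gamma$ is connected. So it consists of at most four open arcs, each with one end at $c$. The other end of such an arc either returns to $c$ or tends to $\partial\D$. In the second case its cluster set is a connected subset of $\Sigma$, since $|B|\to1$ at all other points of $\partial\D$, and hence it is a single point.

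Thus the closure of $\Gamma$ misses some $p\in\Sigma$. For this $p$ we have $\Gamma_p\ne\Gamma$, and $\Gamma_p$ is an unbranched component of infinite length.
\hfill$\square$

\medskip

The statement made in the introduction about one accumulation point follows from Theorem \ref{perim} with $g=1$ and Lemma \ref{finite} with $m=1$.

\section{Proof of Theorems \ref{aethm} and \ref{Athm}}\label{Asec}

The first proof is a weighted form of the length--area argument in the Gross star theorem; see \cite[Chapter XI]{Nev}.

\medskip

\noindent{\bf\em Proof of Theorem \ref{aethm}:}
We may assume $|f|\le1$. Then $F=\log f$ has nonpositive real part, and Herglotz's formula gives
$$
|F(z)|\le|F(0)|+2\int_{\partial\D}\frac{d\mu(\zeta)}{|\zeta-z|}
$$
for a finite positive measure $\mu$. By Minkowski's inequality, $|F|^{3/2}$ is integrable over $\D$ with respect to area.

Let $F'(z_0)\ne0$, and let $g$ be the local inverse of $F$ that takes $F(z_0)$ to $z_0$, defined on an open square $J\times J'$ centered at $F(z_0)$. Put $v_0=\im F(z_0)$. For $s\in J$, let $v\mapsto\Phi(s+iv)$ be the maximal solution in $\D\setminus\{F'=0\}$ of
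$$
dz/dv=i/F'(z),\qquad z(v_0)=g(s+iv_0).
$$
Then $\Phi$ is continuous on an open set $W\subset J\times\R$, and $F(\Phi(w))=w$. Hence $\Phi$ is analytic and injective. By the Cauchy--Schwarz inequality and a change of variables,
$$
\Big(\iint_W|\Phi'|\,dv\,ds\Big)^2\le
\iint_\D(1+|F|)^{3/2}\,dx\,dy\ \iint_{J\times\R}\frac{dv\,ds}{(1+|v|)^{3/2}}<\infty .
$$
So the curve $v\mapsto\Phi(s+iv)$ has finite length for almost every $s\in J$.

Apart from countably many $s$, the set $\LL(f,e^s)$ contains no critical point. For such $s\in J$, our curve is the whole of the unique component of $\LL(f,e^s)$ that meets $g(J\times J')$. Countably many sets $g(J\times J')$ cover $\D\setminus\{F'=0\}$, and the theorem follows.
\hfill$\square$

\vskip .2in

For Theorem \ref{Athm} we need some notation. Suppose that $F$ is analytic in $\D$, that $F'$ has no zeros, and that $z\in\D$. Let $\gamma$ be the solution of
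\begin{equation}\label{ode}
\gamma'=i\,|F'(\gamma)|/F'(\gamma),\qquad\gamma(0)=z,
\end{equation}
and let $\ell(F,z)\in(0,\infty]$ be its forward time of existence in $\D$. The curve $\gamma$ has unit speed, $\re F$ is constant on it, and $\im F$ increases along it at the rate $|F'|$. So $\gamma$ is injective, and the level curve of $e^F$ through $z$ has length at least $\ell(F,z)$. By continuous dependence of solutions, $\ell$ is lower semicontinuous in $z$, and also in $F$ with respect to uniform convergence.

Let $\F$ be the set of functions analytic in a neighborhood of $\overline\D$ whose derivative has no zeros in $\overline\D$.

\begin{prop}\label{dense}
Let $F\in\F$, $z_0\in\D$ and $\eps,L>0$. There is $\widetilde F\in\F$ with $\|\widetilde F-F\|_\infty<\eps$ and $\ell(\widetilde F,z_0)>L$.
\end{prop}

We will move a short piece of the level curve onto the boundary, and then stretch it by the inverse of a locally univalent map close to the identity. That map is an $N$th root transform of the function $\zeta e^{q(\zeta)}$ from the next lemma. To keep derivatives from vanishing we approximate their logarithms, a familiar idea; compare \cite{GN}.

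\begin{lem}\label{model}
For every $L>0$ there are an entire function $q$, a number $R>1$, and an analytic function $r$ on $\{|\zeta|<R\}$ such that
\begin{enumerate}
\item[(a)] $1+\zeta q'(\zeta)$ has no zeros;
\item[(b)] $\kappa(\zeta)=\zeta e^{r(\zeta)}$ satisfies $|\kappa|<1$ and $q\circ\kappa=-r$ on $\{|\zeta|<R\}$;
\item[(c)] the mean of $|1+\zeta r'(\zeta)|$ over $\partial\D$ exceeds $L$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an analytic Jordan curve in $\D$ that surrounds $0$ and has length greater than $2\pi L$. A Riemann map $k$ onto its interior, with $k(0)=0$, extends to a univalent map of some disk $\{|\zeta|<R_1\}$, $R_1>1$, onto a domain $W\subset\D$. Let $g=k^{-1}$. Since $W$ is simply connected, $\zeta g'(\zeta)/g(\zeta)=e^{h(\zeta)}$ with $h$ analytic in $W$ and $h(0)=0$. By Runge's theorem there are polynomials $h_m$ with $h_m(0)=0$ and $h_m\to h$ locally uniformly in $W$. Put
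$$
q_m(\zeta)=\log g'(0)+\int_0^\zeta\frac{e^{h_m(\xi)}-1}{\xi}\,d\xi,\qquad g_m(\zeta)=\zeta e^{q_m(\zeta)}.
$$
Then $1+\zeta q_m'=e^{h_m}$, and $g_m\to g$ locally uniformly in $W$.

Fix $R\in(1,R_1)$. By Rouch\'e's theorem, for large $m$ there is an analytic map $\kappa_m:\{|\zeta|<R\}\to W$ with $g_m(\kappa_m(\zeta))=\zeta$, and $\kappa_m\to k$ uniformly. Let $q=q_m$ and $r=-q_m\circ\kappa_m$. Then $\kappa_m=\zeta e^{r}$, so (a) and (b) hold. On $\partial\D$ we have $|1+\zeta r'|=|\kappa_m'/\kappa_m|\ge|\kappa_m'|$, so (c) holds when $m$ is large.
\end{proof}

\noindent{\bf\em Proof of Proposition \ref{dense}:}
An automorphism of $\D$ changes lengths by a bounded factor, so we may assume $z_0=0$. Choose $\rho>1$ such that $F$ is analytic and $F'\ne0$ in $\rho\D$, and solve \eqref{ode} in this larger disk. The rate of increase of $\im F(\gamma)$ is bounded below on compact sets, so $\gamma$ cannot remain in a compact subset of $\rho\D$. By Sard's theorem, $\gamma$ is transversal to the circle $|z|=\rho_1$ for almost every $\rho_1\in(1,\rho)$. Replacing $F(z)$ by $F(\rho_1z)$ with $\rho_1$ close to $1$, and $\rho$ by $\rho/\rho_1$, we may assume that $\gamma$ first meets $\partial\D$ transversally, at a point $\zeta_0$.

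Choose smooth coordinates $(X,Y)$ centered at $\zeta_0$ in which $\D$ is $\{Y<0\}$ and the arc of $\gamma$ through $\zeta_0$ is $\{X=0\}$. Attach the rectangle $(0,1)\times[0,3)$ to $\{Y<0\}$ and round the corners slightly. This gives a $C^\infty$ model domain whose closure contains $\{0\}\times(-\infty,2]$ and whose boundary contains $\{0\}\times[1,2]$. A small dilate of the model defines a $C^\infty$ Jordan domain $V\supset\D$ that differs from $\D$ only near $\zeta_0$. There are $\tau_1<\tau_2$ with
$$
\gamma([0,\tau_2])\subset\overline V\subset\rho\D,\qquad\gamma([\tau_1,\tau_2])\subset\partial V .
$$
By Theorem \ref{conf}, we can make the dilate so small that $\sigma=\sigma_V$ satisfies
\begin{equation}\label{close}
\|F\circ\sigma-F\|_\infty<\eps .
\end{equation}
Moreover $\sigma\in C^\infty(\overline\D)$ and $\sigma'\ne0$ on $\overline\D$. Fix $V$, and let $S=\sigma^{-1}(\gamma([\tau_1,\tau_2]))$, an arc of $\partial\D$.

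Apply Lemma \ref{model} with $L/\Lambda(S)$ in place of $L$. For $N\ge1$ put
$$
\psi_N(z)=z\,e^{q(z^N)/N},\qquad\chi_N(z)=z\,e^{r(z^N)/N},
$$
where $\chi_N$ is defined for $|z|^N<R$. The function $\psi_N$ is entire, $\psi_N'$ has no zeros by (a), and $\psi_N(z)=z+O(1/N)$ on $\overline\D$. Since $\chi_N(z)^N=\kappa(z^N)$, property (b) gives
\begin{equation}\label{inverse}
|\chi_N(z)|<1,\qquad\psi_N(\chi_N(z))=z\qquad(|z|^N<R).
\end{equation}

Let $Q=1+\max_{\overline\D}|q|$. Then $\psi_N$ maps $\overline\D$ into $\Delta_N=\{|z|\le e^{Q/N}\}$. As $\sigma$ need not be defined there, we use its Taylor polynomial $\sigma_N$ of degree $N$. The Taylor coefficients $c_k$ of $\sigma$ decay faster than any power of $k$. Hence
$$
|\sigma_N''|\le e^Q\sum k^2|c_k|\ \text{ on }\Delta_N,\qquad
|\sigma_N-\sigma|+|\sigma_N'-\sigma'|=O(N^{-2})\ \text{ on }\overline\D .
$$
It follows that $\sigma_N'\ne0$ on $\Delta_N$ for large $N$, and that $\sigma_N\circ\psi_N\to\sigma$ uniformly on $\overline\D$. In view of \eqref{close}, for large $N$ the function
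$$
F_N=F\circ\sigma_N\circ\psi_N
$$
belongs to $\F$ and satisfies $\|F_N-F\|_\infty<\eps$.

We now estimate $\ell(F_N,0)$. For $w\in\overline\D$ and $|\xi-w|\le1/N$ we have $\xi\in\Delta_N$ and
$$
\sigma_N(\xi)-\sigma(w)=\sigma'(w)(\xi-w)+O(N^{-2}).
$$
By Rouch\'e's theorem, for large $N$ the equation $\sigma_N(\xi)=\sigma(w)$ has exactly one root $\xi_N(w)$ in this disk, and $\xi_N(w)=w+O(N^{-2})$. Clearly $\xi_N(0)=0$. By the inverse function theorem $\xi_N$ is smooth, and uniformly on $\overline\D$,
\begin{equation}\label{xi}
\xi_N'(w)=\frac{\sigma'(w)}{\sigma_N'(\xi_N(w))}\to1,\qquad\xi_N(w)^N=w^N+O(1/N).
\end{equation}
So for large $N$ the map $\beta_N=\chi_N\circ\xi_N$ is defined on $\overline\D$. By \eqref{inverse} it takes values in $\D$ and satisfies $F_N\circ\beta_N=F\circ\sigma$.

The smooth curve $\beta_N\circ\sigma^{-1}\circ\gamma$, defined on $[0,\tau_2]$, starts at $0$, and $F_N$ takes the same values along it as $F$ does along $\gamma$. It is therefore a reparametrized initial arc of the solution of \eqref{ode} for $F_N$. Hence
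$$
\ell(F_N,0)\ge\int_S|\beta_N'(w)|\,|dw|=\int_S|1+w^Nr'(w^N)|\,|dw|+o(1),
$$
by \eqref{xi} and the formula $\chi_N'(z)=e^{r(z^N)/N}(1+z^Nr'(z^N))$. As $N\to\infty$, the last integral tends to $\Lambda(S)$ times the mean of $|1+\zeta r'(\zeta)|$ over $\partial\D$, and this product exceeds $L$. So we can take $\widetilde F=F_N$ with $N$ large.
\hfill$\square$

\medskip

\noindent{\bf\em Proof of Theorem \ref{Athm}:}
Let $\mathcal X$ be the set of nonconstant functions in the closure of $\F$ in the disk algebra. It is a nonempty open subset of a complete metric space, so Baire's theorem applies to it. By Hurwitz's theorem, $F'$ has no zeros in $\D$ when $F\in\mathcal X$.

Let $\{z_m\}$ be dense in $\D$. For positive integers $m$ and $n$, the set $\{F\in\mathcal X:\ell(F,z_m)>n\}$ is open by lower semicontinuity and dense by Proposition \ref{dense}. Choose $F$ in all these sets. Then $\{z\in\D:\ell(F,z)=\infty\}$ is a $G_\delta$ set containing every $z_m$, and $f=e^F$ has the required properties.
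\hfill$\square$

\end{document}
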